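\documentclass[reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\dd}{dd}
\newcommand{\xvar}[2]{x_{#1}^{(#2)}}
\newcommand{\yvar}[2]{y_{#1}^{(#2)}}
\newcommand{\ZZ}{{\bf Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Factoring spanning tree enumerators without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Martin and Reiner on weighted spanning
trees of the $n$-cube and other Cartesian products of complete graphs.
No linear algebra is used. Inclusion--exclusion reveals a symmetry of the
enumerator of rooted forests, and this symmetry carries its one obvious zero to
all the others.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-cube $Q_n$ has $\prod 2|A|$ spanning trees, where $A$ runs over the
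subsets of $[n]=\{1,\ldots,n\}$ with at least two elements. Martin and Reiner
\cite{MR} discovered that this factorization survives when trees are weighted by
edge directions and vertex degrees, and they found related factorizations for
every product $G=K_{n_1}\times\cdots\times K_{n_r}$. In this note we derive
their three theorems on such products from one elementary lemma.

The graph $G$ has vertex set $[n_1]\times\cdots\times[n_r]$, whose size $N$ we
assume to be at least $2$. Two vertices are joined by an edge of
{\it direction} $i$ when they differ in coordinate $i$ and nowhere else. Take
variables $q_i$ and $\xvar{j}{i}$ for $i\in[r]$ and $j\in[n_i]$, and put
$$
x(v):=\xvar{v_1}{1}\cdots\xvar{v_r}{r},
\qquad
s_i:=\xvar{1}{i}+\cdots+\xvar{n_i}{i}.
$$
For a spanning tree $T$, let $q^{\dir(T)}$ have one factor $q_i$ for each edge
of direction $i$, and let $x^{\dd(T)}:=\prod_v x(v)^{\deg_T(v)}$. The
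enumerator in question is
$$
f(q,x):=\sum_{T} q^{\dir(T)}x^{\dd(T)}.
$$
We number the theorems as in \cite{MR}. The first records directions only.

\begin{theorem}\label{directions}
When every $\xvar{j}{i}$ equals $1$,
$$
f=\frac{1}{n_1\cdots n_r}\prod_{\emptyset\neq A\subseteq[r]}
\Bigl(\sum_{i\in A}q_in_i\Bigr)^{\prod_{i\in A}(n_i-1)}.
$$
\end{theorem}

The second exhibits factors of the full enumerator.

\begin{theorem}\label{divisibility}
For all $i\in[r]$ and $j\in[n_i]$, the polynomial $f$ is divisible by
$q_i^{n_i-1}$, by $(\xvar{j}{i})^{N/n_i}$, and by $s_i^{n_i-2}$.
\end{theorem}

The third factors $f$ completely for the cube. The substitution in it loses
nothing, since $f$ is homogeneous in each pair $\xvar{1}{i},\xvar{2}{i}$.

\begin{theorem}\label{cube}
Let $G=Q_n=K_2\times\cdots\times K_2$, and set $\xvar{1}{i}=x_i^{-1/2}$ and
$\xvar{2}{i}=x_i^{1/2}$. Then
$$
f=q_1\cdots q_n\prod_{\substack{A\subseteq[n]\\ |A|\geq2}}\ \sum_{i\in A}
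q_i\left(x_i^{-1}+x_i\right).
$$
\end{theorem}

The proofs in \cite{MR} all start from the Matrix-Tree Theorem.
Theorem~\ref{directions} is read off from Laplacian eigenvalues, while
Theorems~\ref{divisibility} and~\ref{cube} rest on a lemma about determinants
modulo a prime and on explicit nullvectors, found by computer in the case of the
cube. (That paper also has a separate result on threshold graphs, which we do
not treat.)

Theorem~\ref{cube} has since been reproved several times. Tuffley
\cite{Tuffley} gave a bijection for $n=3$. Bernardi \cite{Bernardi} passed to
rooted forests and gave three proofs for all $n$. The first uses an independence
property of random forests, established by induction and case analysis. The
second locates the zeros of the forest enumerator by cancelling signed, labelled
forests. The third combines the directed Matrix-Tree Theorem with the spectrum
of a Kronecker sum. Biane and Chapuy \cite{BC} recovered Bernardi's formula from
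their theorem on tree graphs, and Aalipour, Duval, Kook, Lee and Martin
\cite{ADKLM} extended Theorem~\ref{cube} to higher skeleta by a spectral method.
For Theorem~\ref{divisibility} we know of no proof besides the original one.

Our argument is closest to Bernardi's second proof. From it we take the rooted
forest enumerator and the plan of finding its zeros, and that proof also
exploits the balance of weights around a cycle. The difference is that we never
evaluate a signed sum. The enumerator vanishes at $t=0$ because every forest has
a root, and a symmetry (Lemma~\ref{symmetry}) moves this zero to each of the
others. The expansion that displays the symmetry is classical. It underlies the
combinatorial proofs of the Matrix-Tree Theorem \cite{Orlin,Chaiken,Zeilberger},
but we stop before recognizing it as a determinant. In matrix language the
symmetry is a Doob transform, a device applied to rooted forests by Rey
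\cite{Rey} for other purposes. What we contribute is the observation that this
symmetry alone forces the factorizations. The proofs are not bijective.

Section~\ref{model-section} contains the lemma and the whole proof of
Theorem~\ref{cube}. Sections~\ref{directions-section}
and~\ref{divisibility-section}, which are independent of each other, apply the
same lemma to Theorems~\ref{directions} and~\ref{divisibility}. No result from
the papers above is assumed.

\section{Proof of Theorem~\ref{cube}: the model}
\label{model-section}

We begin with an arbitrary product $G$. Since an identity of Laurent polynomials
can be checked at generic positive values, we are free to regard the variables
as real numbers. The $\xvar{j}{i}$ will always be nonzero.

Replace each edge of $G$ by two opposite arcs, and give an arc $u\to v$ of
direction $i$ the weight $q_i\,x(v)/x(u)$. Let $d_u(x)$ be the total weight of
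the arcs leaving $u$. A {\it rooted forest} is a spanning forest with one root
chosen in each component and all edges directed toward the roots. Define
$$
F(t,x):=\sum_{\text{rooted forests}} t^{\#\text{roots}}
\prod_{\text{arcs}}(\text{weight of the arc}).
$$
As a polynomial in $t$, this is monic of degree $N$, and $F(0,x)=0$.

Its linear term recovers $f$ (compare \cite[\S5]{Bernardi}). Indeed, write the
weight of $u\to v$ as $q_i\,x(u)x(v)/x(u)^2$. In a spanning tree rooted at
$\rho$, exactly one arc leaves each vertex $u\neq\rho$. Summing over trees and
over $\rho$ therefore gives
\begin{equation}\label{linear-term}
[t]\,F(t,x)=f(q,x)\cdot\frac{\sum_\rho x(\rho)^2}{\prod_u x(u)^2}.
\end{equation}

\begin{lemma}\label{symmetry}
$F(t,x)$ is a polynomial in the $q_i$ and the $N$ quantities $t+d_u(x)$, with
integer coefficients depending only on $G$. In particular, if
$y=(\yvar{j}{i})$ is an array of nonzero numbers with $d_u(y)=t+d_u(x)$ for all
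$u$, then
$$
F(t,x)=F(0,y)=0.
$$
\end{lemma}

\begin{proof}
Let each vertex choose either an outgoing arc or, with weight $t$, to be a root.
The rooted forests are the outcomes with no directed cycle, where two opposite
arcs count as a cycle. The cycles of any outcome are vertex-disjoint, so
inclusion--exclusion over sets $C$ of vertex-disjoint directed cycles gives
$$
F(t,x)=\sum_C(-1)^{\#\text{cycles in }C}\;q^{\dir(C)}
\prod_{u\text{ not on }C}\bigl(t+d_u(x)\bigr).
$$
Here the vertices not on $C$ choose freely, and the arcs of $C$ contribute only
the product $q^{\dir(C)}$ of their factors $q_i$, because the ratios $x(v)/x(u)$
telescope around each cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Put $c_i:=q_i(x_i^{-1}+x_i)$ and $c_A:=\sum_{i\in A}c_i$. One arc of direction
$i$ leaves each vertex of $Q_n$, and its weight is $q_ix_i$ or $q_ix_i^{-1}$.
Given $A\subseteq[n]$, form $y$ from $x$ by replacing
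$(\xvar{1}{i},\xvar{2}{i})$ with $(\xvar{2}{i},-\xvar{1}{i})$ for each $i\in A$.
For these $i$, the two weights change as follows:
$$
q_ix_i\ \longmapsto\ -q_ix_i^{-1}=q_ix_i-c_i,
\qquad
q_ix_i^{-1}\ \longmapsto\ -q_ix_i=q_ix_i^{-1}-c_i.
$$
Thus $d_u(y)=d_u(x)-c_A$ for every $u$, and Lemma~\ref{symmetry} gives
$F(-c_A,x)=0$. For generic $q$ these $2^n$ zeros are distinct, so
$$
F(t,x)=\prod_{A\subseteq[n]}(t+c_A).
$$
Since $\prod_u x(u)=1$ and $\sum_\rho x(\rho)^2=\prod_i(x_i^{-1}+x_i)$,
equation \eqref{linear-term} becomes
$$
\prod_{A\neq\emptyset}c_A=f\cdot\prod_{i=1}^n\left(x_i^{-1}+x_i\right).
$$
Dividing by the last product turns each factor $c_{\{i\}}$ into $q_i$, which
proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{directions}}
\label{directions-section}

The formula to be proved is
$$
f(q,1)=\frac1N\prod_{\emptyset\neq A\subseteq[r]}
\Bigl(\sum_{i\in A}q_in_i\Bigr)^{\prod_{i\in A}(n_i-1)}.
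$$
In a general product, summing the weights of the arcs leaving $u$ gives
\begin{equation}\label{outweight}
d_u(x)=\sum_{i=1}^r q_i\left(\frac{s_i}{\xvar{u_i}{i}}-1\right).
\end{equation}
With this in hand, we can again find every zero of $F$. The resulting product is
a case of \cite[Proposition~6]{Bernardi}, obtained there from the Matrix-Tree
Theorem.

\begin{proposition}\label{zeros}
Suppose that all $\xvar{j}{i}$ are positive. Put $a_{ij}:=s_i/\xvar{j}{i}$ and
$g_i(z):=\prod_j(z+a_{ij})$, and let $z_{i,1},\ldots,z_{i,n_i}$ be the zeros of
$g_i-g_i'$, listed with multiplicity. Then
$$
F(t,x)=\prod_{v}\Bigl(t-\sum_{i=1}^r q_iz_{i,v_i}\Bigr),
$$
where $v$ runs over the vertices of $G$.
\end{proposition}

\begin{proof}
By continuity we may assume that $a_{i1},\ldots,a_{in_i}$ are distinct for each
$i$. The function $g_i'/g_i=\sum_j 1/(z+a_{ij})$ falls from $+\infty$ to
$-\infty$ between consecutive poles, and from $+\infty$ to $0$ after the last
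one. It therefore takes the value $1$ at $n_i$ distinct real points, and these
are the $z_{i,k}$.

Fix $v$ and set $\yvar{j}{i}:=1/(z_{i,v_i}+a_{ij})$. Then
$\sum_j\yvar{j}{i}=1$ for each $i$, so \eqref{outweight} gives
$$
d_u(y)=\sum_i q_i\,(z_{i,v_i}+a_{iu_i}-1)=\sum_i q_iz_{i,v_i}+d_u(x)
$$
for all $u$. By Lemma~\ref{symmetry}, $F(t,x)$ vanishes at
$t=\sum_i q_iz_{i,v_i}$. For generic $q$ these $N$ zeros are distinct, and $F$
is monic of degree $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{directions}]
When every $\xvar{j}{i}$ is $1$, we have $g_i=(z+n_i)^{n_i}$ and
$g_i-g_i'=z(z+n_i)^{n_i-1}$. Proposition~\ref{zeros} then reads
$$
F(t,1)=t\prod_{\emptyset\neq A\subseteq[r]}
\Bigl(t+\sum_{i\in A}q_in_i\Bigr)^{\prod_{i\in A}(n_i-1)},
$$
and by \eqref{linear-term} the coefficient of $t$ is $Nf(q,1)$.
\end{proof}

\section{Proof of Theorem~\ref{divisibility}}
\label{divisibility-section}

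Fix $i$. We must show that $f$ is divisible by $q_i^{n_i-1}$, by each
$(\xvar{j}{i})^{N/n_i}$, and by $s_i^{n_i-2}$.

\begin{proof}
The monomial factors are seen as in \cite{MR}. A spanning tree must link the
$n_i$ layers $\{v:v_i=j\}$, which takes at least $n_i-1$ edges of direction $i$,
and each of the $N/n_i$ vertices in a layer has positive degree.

For the last factor we may assume $n_i\geq3$. Abbreviate $n_i$, $s_i$,
$\xvar{j}{i}$ to $n$, $s$, $x_j$. By Lemma~\ref{symmetry} and \eqref{outweight},
$$
F(t,x)=D(w_1,\ldots,w_n),\qquad w_j:=t+\frac{q_is}{x_j},
$$
for a polynomial $D$ whose coefficients are integer Laurent polynomials in the
variables other than $t,x_1,\ldots,x_n$. Give those other variables arbitrary
nonzero real values. Since $F(0,x)=0$,
$$
D\left(\frac{q_i}{x_1},\ldots,\frac{q_i}{x_n}\right)=0
\qquad\text{whenever } x_1+\cdots+x_n=1.
$$
Choose $j\neq k$, fix the remaining $x_l$ at any nonzero values, and let
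$x_j\to+\infty$ and $x_k\to-\infty$ while keeping the sum equal to $1$. In the
limit we find that $D$ vanishes identically on $w_j=w_k=0$. So no monomial of
$D$ omits two of the variables $w_1,\ldots,w_n$, and every monomial has degree
at least $n-1$.

In a product of $m$ factors of the form $t+q_is/x_j$, the coefficient of $t$ is
a multiple of $s^{m-1}$. Hence $s^{n-2}$ divides $[t]\,F$ as a Laurent
polynomial. By \eqref{linear-term}, it divides
$M\cdot f\cdot\sum_\rho x(\rho)^2$ in $\ZZ[q,x]$ for some monomial $M$. The
irreducible polynomial $s$ divides neither $M$ nor $\sum_\rho x(\rho)^2$,
because it vanishes at some real points with no zero coordinate, and they do
not. Therefore $s^{n-2}$ divides $f$.
\end{proof}

\end{document}
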